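\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[A short proof of the Leiderman--Pestov--Tomita theorem]
{A short proof of the Leiderman--Pestov--Tomita theorem on $\w^\w$-bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leiderman, Pestov and Tomita proved that the finest group topology on a countable group in which countably many filters with $\w^\w$-bases converge to the identity has a local $\w^\w$-base. We give a half-page proof that uses only the neighbourhood axioms of a topological group. The same argument gives their theorems on free products and free topological groups directly. We also answer their question whether ``countable'' can be replaced by ``separable'': it cannot.
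\end{abstract}

\maketitle

\section{Introduction}

Order $\w^\w$ coordinatewise. An \emph{$\w^\w$-base} of a filter is a base $(B(p))_{p\in\w^\w}$ such that $B(q)\subseteq B(p)$ whenever $p\le q$. A topological group has a \emph{local $\w^\w$-base} if the neighbourhood filter of its identity $e$ has an $\w^\w$-base. The main result of Leiderman, Pestov and Tomita is the following.

\begin{theorem}[{\cite[Theorem 3.1]{LPT}}]\label{main}
Let $H$ be a countable group and let $\F_n$, $n\in\w$, be filters on $H$, each with an $\w^\w$-base. Let $\tau$ be the finest group topology on $H$ in which every $\F_n$ converges to $e$. Then $(H,\tau)$ has a local $\w^\w$-base.
\end{theorem}

\subsection*{Previous work}
The proof in \cite{LPT} first merges the $\F_n$ into one filter $\F$. It then uses the theorem of Roelcke and Dierolf \cite{RD} that the sets
\[
\bigcup_{m\ge1}\ \bigcup_{\pi\in S_m}C_{\pi(1)}\cdots C_{\pi(m)},
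\qquad
C_k=\bigcup_{g\in H}g^{-1}\bigl(\Phi_k(g)\cup\Phi_k(g)^{-1}\bigr)g,
\]
form a base at $e$ for $\tau$, where $(\Phi_k)$ ranges over all sequences of maps $H\to\F$. To prove that theorem one checks the neighbourhood axioms for these sets \cite[Lemmas 3.3--3.5]{LPT}. One then bounds arbitrarily long permuted products by the Birkhoff--Kakutani argument \cite[Lemma 3.6]{LPT}.

The other approaches known to us also work with products of unbounded length. Protasov and Zelenyuk \cite{PZ} describe $\tau$ by permuted products, and Bergman \cite{Be} by products indexed by the rationals. For free topological groups, the results of \cite{LPT} were extended by Banakh and Leiderman \cite{BL}. Recently Gong and Peng \cite{GP} computed the Tukey types of a large class of free topological groups, using permuted products built from trees of uniform covers.

\subsection*{What is new}
Section~\ref{s:proof} proves Theorem~\ref{main} without describing the elements of any neighbourhood. It needs no merging of filters, no long products, no Birkhoff--Kakutani estimate and no pseudometrics. The idea is that, on a countable group, the neighbourhood axioms can be imposed on a sequence of sets in a form that is preserved by \emph{arbitrary intersections}. So there is a smallest such sequence containing prescribed sets, and it automatically depends monotonically on them.

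The last two sections are complements and are not needed for Theorem~\ref{main}. Section~\ref{s:app} obtains the principal applications in \cite{LPT} from the same proof, without the group completions and Nummela's embedding theorem used there. Section~\ref{s:ex} answers, in the negative, the question at the end of \cite[\S3.1]{LPT} whether Theorem~\ref{main} holds for separable groups.

Sequences of neighbourhoods with $V_{k+1}^2\subseteq V_k$ are classical. We borrow the word \emph{string}, and the habit of treating such sequences as the basic objects, from the treatment of topological vector spaces by Adasch, Ernst and Keim \cite{AEK}.

\subsection*{Conventions}
Neighbourhoods need not be open, and group topologies need not be Hausdorff. This covers the Hausdorff reading of the statements too. Indeed, suppose $\tau$ is the finest \emph{Hausdorff} group topology in which some filters converge to $e$, and they also converge to $e$ in a group topology $\sigma$. Then they do so in the Hausdorff group topology $\tau\vee\sigma$, and hence $\sigma\subseteq\tau$.

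The only fact used in Section~\ref{s:proof} is the usual list of neighbourhood axioms \cite[III, \S1.2]{Bo}. A filter base $\mathcal B$ of symmetric sets containing $e$ is a neighbourhood base at $e$ for a group topology if and only if, for every $U\in\mathcal B$ and every group element $g$, there are $V,V'\in\mathcal B$ with $V^2\subseteq U$ and $gV'g^{-1}\subseteq U$.

\section{Proof of Theorem \ref{main}}\label{s:proof}

Let $g_0,g_1,\dots$ list the elements of $H$, each infinitely often. Call a sequence $(V_k)_{k\in\w}$ of subsets of $H$ a \emph{string} if, for all $k$,
\begin{equation}\label{string}
e\in V_k=V_k^{-1},\qquad V_{k+1}^2\subseteq V_k,\qquad g_kV_{k+1}g_k^{-1}\subseteq V_k .
\end{equation}
We make three observations.
\begin{itemize}
\item[(a)] Every string is a neighbourhood base at $e$ for a group topology. Indeed, a string is decreasing and each $g\in H$ equals $g_k$ for arbitrarily large $k$, so \eqref{string} gives the neighbourhood axioms.
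\item[(b)] For every $\tau$-neighbourhood $U$ of $e$ there is a string of $\tau$-neighbourhoods of $e$ with $V_0\subseteq U$. Choose its terms one at a time, using continuity of the group operations.
\item[(c)] The constant sequence $H$ is a string, and the termwise intersection of any nonempty family of strings is a string.
\end{itemize}

Let $(B_n(p))_{p\in\w^\w}$ be an $\w^\w$-base of $\F_n$. The ordered set $Q=(\w^\w)^{\w\times\w}$ is isomorphic to $\w^\w$. By (c), for each $a=(a_{n,k})\in Q$ there is a termwise smallest string $(W_k(a))_{k\in\w}$ such that
\begin{equation}\label{contain}
B_n(a_{n,k})\subseteq W_k(a)\qquad\text{for all }n,k.
\end{equation}
We claim that $(W_0(a))_{a\in Q}$ is the required base.

\emph{Each $W_0(a)$ is a $\tau$-neighbourhood of $e$.} By (a), the string $(W_k(a))_k$ defines a group topology. By \eqref{contain}, every $\F_n$ converges to $e$ in this topology, so it is coarser than $\tau$.

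\emph{If $a\le b$, then $W_0(b)\subseteq W_0(a)$.} We have $B_n(b_{n,k})\subseteq B_n(a_{n,k})\subseteq W_k(a)$ for all $n,k$, so this follows from the minimality of $(W_k(b))_k$.

\emph{Every $\tau$-neighbourhood $U$ of $e$ contains some $W_0(a)$.} Take a string $(V_k)$ as in (b). Since $\F_n\to e$, we can choose $a_{n,k}$ with $B_n(a_{n,k})\subseteq V_k$ for all $n,k$. By minimality, $W_0(a)\subseteq V_0\subseteq U$. \qed

\section{Free products and free topological groups}\label{s:app}

Countability of $H$ was used only to deal with conjugation, and there are two other easy ways to do that. Recall that a group topology is \emph{SIN} if it has a base at $e$ of conjugation-invariant sets. Part (i) below is \cite[Theorem 3.17]{LPT}.

\begin{theorem}\label{ext}
Let $G$ be any group and let $\F_n$, $n\in\w$, be filters on $G$ with $\w^\w$-bases.
\begin{itemize}
\item[(i)] The finest SIN group topology in which all $\F_n$ converge to $e$ has a local $\w^\w$-base.
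\item[(ii)] Suppose that $G$ has a symmetric generating set $S$ and a countable subset $D$ with the following property: for each $s\in S$ there is $n$ such that $s\in FD$ for all $F\in\F_n$. Then the finest group topology in which all $\F_n$ converge to $e$ has a local $\w^\w$-base.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Replace the last condition in \eqref{string} by ``$gV_kg^{-1}=V_k$ for all $g\in G$''. Then (a)--(c) hold, and the topology in (a) is SIN. The rest of the proof is unchanged.

(ii) Let $(g_k)$ list only the elements of $D\cup\{e\}$, each infinitely often. Then (b) and (c) still hold. We used (a) only for strings $(V_k)$ whose terms belong to every $\F_n$, so it remains to check the conjugation axiom for such a string. The elements $g$ satisfying this axiom are closed under products, so it suffices to consider $s\in S$. Given $k$, write $s=vd$ with $v\in V_{k+2}$ and $d\in D$, and choose $m\ge k+2$ with $g_m=d$. Then
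\[
sV_{m+1}s^{-1}\subseteq vV_mv^{-1}\subseteq V_{k+2}^3\subseteq V_k.\qedhere
\]
\end{proof}

As in \cite{LPT}, the free topological group $F(X)$ and the free Abelian topological group $A(X)$ of a uniform space $X$ are defined using the two-sided uniformity on groups. The free groups of a Tychonoff space are those of its finest compatible uniformity.

\begin{corollary}[{\cite[Corollaries 3.7, 3.10--3.12, 3.19, 3.20]{LPT}}]\leavevmode
\begin{enumerate}
\item The free product of countably many separable topological groups $G_n$ with local $\w^\w$-bases has a local $\w^\w$-base.
\item Let $\mathcal E$ be the uniformity of a separable uniform space $X$, or the filter of neighbourhoods of the diagonal of a separable Tychonoff space $X$. If $\mathcal E$ has an $\w^\w$-base, then $F(X)$ has a local $\w^\w$-base.
\item For any uniform space $X$, the group $A(X)$ has a local $\w^\w$-base if and only if the uniformity of $X$ has an $\w^\w$-base.
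\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\F_n$ be generated by the neighbourhoods of $e$ in $G_n$. The free product carries the finest group topology making the inclusions of the $G_n$ continuous, that is, making all $\F_n$ converge to $e$. Apply Theorem~\ref{ext}(ii) with $S=\bigcup_nG_n$ and $D=\bigcup_nD_n$, where $D_n$ is countable and dense in $G_n$.

(2) Following \cite{LPT}, let $\F$ be the filter generated by the sets
\[
j(E)=\{xy^{-1},\,x^{-1}y:(x,y)\in E\},\qquad E\in\mathcal E.
\]
It has an $\w^\w$-base. It converges to $e$ in a group topology on the free group exactly when the inclusion of $X$ is uniformly continuous (in the first case) or continuous (in the second). So $F(X)$ carries the finest group topology in which $\F\to e$. Let $Y\subseteq X$ be countable and dense. For $x\in X$ and $E\in\mathcal E$ there is $y\in Y$ with $(x,y)\in E$, and then $x=(xy^{-1})y$ and $x^{-1}=(x^{-1}y)y^{-1}$. Thus Theorem~\ref{ext}(ii) applies with $S=X\cup X^{-1}$ and $D=Y\cup Y^{-1}$.

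(3) Abelian topological groups are SIN, so sufficiency follows from Theorem~\ref{ext}(i) with the same filter. Conversely, let $(U(p))$ be a local $\w^\w$-base of $A(X)$. For every bounded uniformly continuous pseudometric $d$ on $X$, the isometric map $x\mapsto d(x,\cdot)$ extends to a continuous homomorphism $A(X)\to\ell^\infty(X)$. So each set $\{d<\varepsilon\}$ contains one of the entourages $\{(x,y):x-y\in U(p)\}$, and these form an $\w^\w$-base of the uniformity.
\end{proof}

\section{Separability is not enough}\label{s:ex}

Put $I=\w_1$ and $G=\SL_2(\R)^I$. Let $(O_m)_{m\in\w}$ be a decreasing neighbourhood base at the identity of $\SL_2(\R)$, and let $\F$ be the filter on $G$ generated by the sets $(O_m)^I$. It has the $\w^\w$-base $p\mapsto(O_{p(0)})^I$.

\begin{theorem}\label{example}
The finest group topology on $G$ in which $\F\to e$ is the product topology. This topology is Hausdorff and separable, and has no local $\w^\w$-base.
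\end{theorem}

We need a lemma in the spirit of the Mackey--Ulam theorem and of Mazur's theorem on sequential continuity \cite{Ma}; see also \cite{Hu}. We prove it directly, using Ulam's matrix \cite{Ul}.

\begin{lemma}\label{ulam}
Let $\varphi$ be a homomorphism from the additive group $\R^I$ to a topological group. Suppose that $\varphi(x_j)\to e$ for every sequence $(x_j)$ such that $x_j/\lambda\to0$ uniformly for some $\lambda\colon I\to(0,\infty)$. Then $\varphi$ is continuous in the product topology.
\end{lemma}

\begin{proof}
For $A\subseteq I$, let $\R^A$ denote the functions vanishing outside $A$. We first note:
\begin{itemize}
\item[$(*)$] If each point of $I$ lies in only finitely many of the sets $A_1,A_2,\dots$, then every neighbourhood of $e$ contains $\varphi(\R^{A_j})$ for all large $j$.
\end{itemize}
Indeed, for any choice of $x_j\in\R^{A_j}$, the function $\lambda=1+\sum_jj|x_j|$ is finite and $|x_j/\lambda|\le1/j$. Hence $\varphi(x_j)\to e$.

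Let $U$ be a neighbourhood of $e$. Choose neighbourhoods $V,N_1,N_2,\dots$ of $e$ with $V^3\subseteq U$ and $(N_k)^k\subseteq V$. Call $A\subseteq I$ \emph{null} if $\varphi(\R^A)\subseteq N_k$ for all $k$. If $A$ is a finite union of null sets, then $\varphi(\R^A)\subseteq V$. By $(*)$, applied to each $N_k$, all but countably many members of any disjoint family are null.

For $\beta<\w_1$ choose an injection $f_\beta\colon\beta\to\w$, and put $A_{\xi,n}=\{\beta>\xi:f_\beta(\xi)=n\}$. For fixed $n$, the sets $A_{\xi,n}$, $\xi<\w_1$, are pairwise disjoint. So there is $\xi$ such that $A_{\xi,n}$ is null for every $n$. The complement of $\bigcup_nA_{\xi,n}$ is the countable set $[0,\xi]$. Write it as an increasing union of finite sets $E_j$. The sets
\[
R_j=I\setminus\Bigl(E_j\cup\bigcup_{n\le j}A_{\xi,n}\Bigr)
\]
decrease to the empty set, so by $(*)$ we can fix $j$ with $\varphi(\R^{R_j})\subseteq V$. By the hypothesis with $\lambda=1$, the map $\varphi$ is continuous on the finite-dimensional space $\R^{E_j}$. Split $x\in\R^I$ into its parts on $E_j$, on $\bigcup_{n\le j}A_{\xi,n}$ and on $R_j$. We get $\varphi(x)\in V^3\subseteq U$ whenever $x$ is small enough on $E_j$.
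\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Put
\[
u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
l(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
\mu(t_1,t_2,t_3,t_4)=u(t_1)\,l(t_2)\,u(t_3)\,l(t_4).
\]
For $M\in\SL_2(\R)$ there is $\delta$ such that $M\,l(\delta)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $c\ne0$. For any such $\delta$, multiplying out gives
\[
M=\mu\Bigl(\frac{a-1}{c},\ c,\ \frac{d-1}{c},\ -\delta\Bigr).
\]
So $\mu$ maps $\R^4$ onto $\SL_2(\R)$. If $\delta\neq0$ is fixed and $M$ tends to the identity, these four arguments tend to $(0,\delta,0,-\delta)$. Taking $\delta=\varepsilon/2$ shows that $\mu((-\varepsilon,\varepsilon)^4)$ is a neighbourhood of the identity for every $\varepsilon>0$.

Clearly $\F\to e$ in the product topology. Let $\sigma$ be any group topology on $G$ in which $\F\to e$. Applied coordinatewise, $u$ and $l$ are homomorphisms $\R^I\to(G,\sigma)$. If $x_j/\lambda\to0$ uniformly, then $u(x_j/\lambda)$ and $l(x_j/\lambda)$ eventually lie in each member of $\F$, so they tend to $e$ in $\sigma$. With $h=\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2})\in G$ we obtain
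\[
u(x_j)=h\,u(x_j/\lambda)\,h^{-1}\to e,\qquad l(x_j)=h^{-1}\,l(x_j/\lambda)\,h\to e .
\]
By Lemma~\ref{ulam}, $u$ and $l$ are continuous, and hence so is $\mu\colon(\R^4)^I\to(G,\sigma)$. Thus for every $\sigma$-neighbourhood $U$ of $e$ there are a finite $E\subseteq I$ and $\varepsilon>0$ such that
\[
U\supseteq\mu\bigl((-\varepsilon,\varepsilon)^4\bigr)^E\times\mu(\R^4)^{I\setminus E}.
\]
The right side is a neighbourhood of $e$ in the product topology. So $\sigma$ is coarser than the product topology, which proves the first assertion.

The product topology is Hausdorff. It is separable because a product of at most continuum many separable spaces is separable \cite[2.3.15]{En}.

The absence of a local $\w^\w$-base is well known, and we recall the argument. Suppose $(U(p))$ is such a base, and fix a neighbourhood $O\ne\SL_2(\R)$ of the identity. For each $\xi\in I$ choose $p_\xi$ with $U(p_\xi)\subseteq\{g:g(\xi)\in O\}$. Since $I$ is uncountable and the Baire space $\w^\w$ is second countable, there are distinct $\xi_0,\xi_1,\dots$ such that the sequence $(p_{\xi_j})$ converges. This sequence is then bounded coordinatewise by some $p\in\w^\w$. So the projections of $U(p)$ to infinitely many coordinates lie in $O$, which is impossible for a neighbourhood in the product topology.
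\end{proof}

\end{document}
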